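\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\q}{\mathbf q}
\newcommand{\m}{\mathbf m}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Y}{\mathcal Y}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\Dir}{\mathscr E_N}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\st}{\mathrm{ss}}
\newcommand{\Var}{\operatorname{Var}}

\title[Optimal fluctuation rates for a boundary-driven EPE]{Optimal rates, uniformly in time, for the fluctuations of a boundary-driven exclusion process with energy}
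\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fluctuation field of the boundary-driven exclusion process with energy is Gaussian up to an error of the optimal order $N^{-1/2}$. The bound holds for test functions of bounded variation. It is uniform in time, in the initial configuration, and in the densities and the speed of the reservoirs. For stationary and local Gibbs states we obtain the same rate in Kolmogorov distance. We also determine the stationary fluctuations in the Neumann regime, which had been left open. Although the profile is flat there, the total energy has a non-equilibrium excess variance of order one, which we compute.
\end{abstract}

\maketitle

\section{Introduction}

A lattice gas placed between two different reservoirs carries a current, and its fluctuations are correlated across the whole system. These fluctuations are expected to be Gaussian when the size $N$ of the system is large. It is then natural to ask how accurate the Gaussian description is, and whether it stays accurate until the non-equilibrium stationary state (NESS) is reached. The second question is delicate for slow reservoirs, because the total mass then relaxes on a much longer timescale than the density profile.

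\medskip

For the symmetric simple exclusion process (SSEP) with reservoirs, dynamical and stationary fluctuations were derived from correlation estimates in \cite{LMO,FGN,GJMN}. We refer to \cite{DPS} for stationary fluctuations in Lipschitz domains and to \cite{CL} for a two-species model. Without closed correlation equations, limit theorems have been obtained by entropy methods \cite{CY,JM,LS}. Less is known about rates. For the SSEP, the strong Rayleigh property represents the number of particles in a set as a sum of independent Bernoulli variables, to which classical normal approximation applies \cite{Lig,VR}. For the whole field, Gess and Konarovskyi \cite{GK1} proved an optimal rate, equal to $N^{-1/2}$ in one dimension. They consider the SSEP on a torus, a bounded time interval and a product initial law with a smooth profile. Their sequel \cite{GK2} develops higher-order Gaussian approximations on path space, again for the SSEP.

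\medskip

The exclusion process with energy (EPE) of Da Cunha and Sasada \cite{DCS} has two conserved quantities, and the equations for its energy correlations do not close. Da Cunha \cite{DC} coupled it to reservoirs slowed down by a factor $N^{-\theta}$. His main theorem \cite[Theorem 3.11]{DC} states that the fluctuation field converges to a generalized Ornstein--Uhlenbeck process. It holds on bounded time intervals, for smooth test functions satisfying boundary conditions, and gives no rate. He deduced the stationary fluctuations for $\theta\le1$. For $\theta>1$, the law of the total mass and energy was left undetermined, so that convergence remained open \cite[Theorem 3.17 and Remark 3.18]{DC}.

\medskip

Our main result, Theorem \ref{thm:main}, compares the field at any family of times with an explicit Gaussian vector. The error is $O(N^{-1/2})$, with a constant that depends only on the maximal energy $\kappa$. The process may start from any configuration, and the test functions only need to have bounded variation. We deduce a Berry--Esseen bound in Kolmogorov distance (Theorem \ref{thm:BE}) and an extension of Da Cunha's dynamical theorem (Theorem \ref{thm:dyn}). We also obtain the stationary fluctuations for every $\theta\ge0$, with a rate (Theorem \ref{thm:stat}). Unlike \cite{GK1,LS}, we work only in dimension one.

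\medskip

As in \cite{DC}, we start from a martingale representation and a propagated variance bound. As in \cite{GK1}, we compare generators with those of a Gaussian process. The new ingredient is a quantitative local equilibrium estimate at a fixed time and place, valid for every initial configuration (Theorem \ref{thm:LE}). For the SSEP, estimates of this kind follow from duality \cite{FGL}. For the EPE, we divide each particle into $\kappa-1$ cells, in the manner of the ladder representation of partial exclusion \cite{GKRV}. We show that the total variation cost of transposing two cells is a subsolution of a closed two-walker equation. The reflection argument of Karlin and McGregor \cite{KM} bounds this cost, and a finite de Finetti argument in the spirit of \cite{DF} turns it into local equilibrium. A dyadic decomposition in time, reminiscent of \cite{PU}, then gives the rate $N^{-1/2}$. No entropy or spectral gap estimate for the particle system is used.

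\subsection*{Outline of the paper}
Section \ref{sec:model} defines the model and its representation by cells, and Section \ref{sec:results} states the results. Section \ref{sec:dynkin} collects estimates on a random walk and on the associated martingales. The Gaussian approximation is proved in Section \ref{sec:gauss}, the dynamical limit in Section \ref{sec:limit} and the stationary limit in Section \ref{sec:stat}. The local equilibrium estimate is proved in Section \ref{sec:LE}, which relies only on Sections \ref{sec:model} and \ref{sec:dynkin}.

\subsection*{General notations}
\begin{itemize}
\item Vectors are columns, $\dagger$ denotes transposition, and $(\mathbf e_1,\mathbf e_2)$ is the canonical basis of $\R^2$.
\item We write $\nabla G(x)=G(x+1)-G(x)$, and $\Phi$ is the standard normal distribution function.
\item Positive constants $C,c$ may change from line to line. They depend only on $\kappa$, unless another dependence is indicated.
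\end{itemize}

\section{Definition of the model}\label{sec:model}

\subsection{Bulk and boundary dynamics}

Fix integers $\kappa\ge2$ and $N\ge3$ and a real number $\theta\ge0$. Set $D=\kappa-1$, $\Lambda_N=\{1,\dots,N-1\}$ and $\bar\Lambda_N=\{0,\dots,N\}$. For a configuration $\eta\in\{0,\dots,\kappa\}^{\Lambda_N}$, let
\[
\xi_x=\ind_{\{\eta_x\ge1\}},\qquad \zeta_x=\eta_x-\xi_x,\qquad \Q_x=(\xi_x,\eta_x)^\dagger .
\]
The densities $\q=(\rho,\mathcal E)^\dagger$ range over the triangle $\mathcal T_\kappa=\{0\le\rho\le1,\ \rho\le\mathcal E\le\kappa\rho\}$. Under the one-site law $\nu_\q$, the site is occupied with probability $\rho$, and then $\zeta$ is binomial with parameters $D$ and $\mathfrak p(\q)=(\mathcal E-\rho)/(D\rho)$. Let $\chi(\q)$ be the covariance matrix of $\Q$ under $\nu_\q$. The second moment of the energy is
\begin{equation}\label{eq:m2}
m_2(\q)=\frac{D-1}{D}\,\frac{\mathcal E^2}{\rho}+\frac{D+2}{D}\,\mathcal E-\frac{D+1}{D}\,\rho,\qquad m_2(0)=0 .
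\end{equation}
The map $\q\mapsto\nu_\q$ is Lipschitz on the closed triangle. Indeed, for $j\ge1$ we have $\nu_\q(j)=\rho f_j(\mathfrak p)$ with $f_j$ a polynomial. Its partial derivatives in the linear coordinates $(\rho,\rho\mathfrak p)$ are $f_j-\mathfrak pf_j'$ and $f_j'$, which are bounded.

On a bond $\{x,y\}$, the generator $\mathscr L_{x,y}$ acts as follows. If exactly one of the two sites is occupied, their contents are exchanged at rate $D$. If both are occupied, one unit of energy passes from $x$ to $y$ at rate $\zeta_x(D-\zeta_y)$, and symmetrically from $y$ to $x$.

Fix reservoir densities $\q_\ell,\q_r$ in the interior of $\mathcal T_\kappa$. A reservoir acts as a neighbour whose state is sampled afresh at each interaction:
\[
\mathscr L_\ell f=\int\mathscr L_{0,1}f\;\nu_{\q_\ell}(\mathrm d\eta_0),\qquad
\mathscr L_r f=\int\mathscr L_{N-1,N}f\;\nu_{\q_r}(\mathrm d\eta_N).
\]
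These are the boundary rates of \cite{DC}. The process $(\eta(t))_{t\ge0}$ has generator $N^2\mathscr L_N$, where
\[
\mathscr L_N=\sum_{x=1}^{N-2}\mathscr L_{x,x+1}+N^{-\theta}(\mathscr L_\ell+\mathscr L_r).
\]
It is irreducible. We denote by $\mu_\st^N$ its stationary law and by $(\F_t)$ its filtration.

Give the bond $\{x,x+1\}$ the conductance $c_x$, with $c_0=c_{N-1}=N^{-\theta}$ and $c_x=1$ otherwise. Consider the random walk on $\bar\Lambda_N$ that crosses this bond at rate $DN^2c_x$ and is absorbed at $0$ and $N$. Let $A$ be its generator, $P_t$ its semigroup and $p_t(x,y)$ its kernel. With the conventions $\Q_0=\q_\ell$ and $\Q_N=\q_r$, the gradient property of the model reads
\begin{equation}\label{eq:grad}
N^2\mathscr L_N\Q_x=(A\Q)(x),\qquad x\in\Lambda_N .
\end{equation}

\subsection{Cells and marks}\label{sec:cells}

Let $d\in\{1,D\}$, let $\mathcal M$ be a finite set of \emph{marks}, and let $\pi_\ell,\pi_r$ be laws on $\mathcal M$. In a \emph{marked configuration} $\omega$, each site is either empty or holds a particle made of $d$ \emph{cells}. Each cell $i$ carries a mark $\omega_i\in\mathcal M$. The \emph{marked process} has the following moves on the bond $\{x,x+1\}$, with all rates multiplied by $N^2c_x$.
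\begin{itemize}
\item If exactly one site is occupied, the particle jumps, together with its cells, at rate $D$.
\item If both are occupied, each of the $d^2$ pairs formed by one cell of each site exchange their marks at rate $D/d$.
\end{itemize}
The left reservoir acts as a fresh site, occupied with probability $\rho_\ell$ and carrying independent marks of law $\pi_\ell$. The right reservoir is defined in the same way. At time $0$, the marks inside each particle are put in uniformly random order. The law of the process is then invariant, at all times, under reordering the cells of any site.

Two instances will be used.
\begin{enumerate}
\item Take $d=D$, $\mathcal M=\{0,1\}$, and let $\pi_\ell,\pi_r$ be Bernoulli laws with parameters $\mathfrak p(\q_\ell),\mathfrak p(\q_r)$. If $\zeta_x$ is the number of cells at $x$ with mark $1$, we recover the EPE.
\item Take $d=1$, let all sites and both reservoirs be occupied with probability one, and take $\mathcal M=\{0,\dots,\kappa\}$, $\pi_\ell=\nu_{\q_\ell}$, $\pi_r=\nu_{\q_r}$. This is the \emph{stirring process}, in which neighbouring values are exchanged at rate $D$.
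\end{enumerate}

The rates of the moves do not depend on the marks. Given $s\le t$, each cell at time $t$ inherits its mark from an \emph{ancestor}, which is either a cell present at time $s$ or a fresh reservoir cell. Distinct cells have distinct ancestors.

\section{Main results}\label{sec:results}

\subsection{Uniform Gaussian approximation}

Discrete test functions $G:\Lambda_N\to\R^2$ are extended by $G(0)=G(N)=0$. We set
\[
\langle G,H\rangle_N=\frac1N\sum_{x\in\Lambda_N}G(x)^\dagger H(x),\qquad \|G\|_N^2=\langle G,G\rangle_N,\qquad \|G\|_\BV=\sum_{x=0}^{N-1}|\nabla G(x)| .
\]
Note that $\|G\|_\infty\le\|G\|_\BV$. A function on $[0,1]$ is identified with its values at the points $x/N$, $x\in\Lambda_N$.

Given an initial law $\mu$, let $\m_t(x)=\E_\mu[\Q_x(t)]$, so that $\m_t=P_t\m_0$ by \eqref{eq:grad}. The \emph{fluctuation field} is
\[
\Y_t^N(G)=\frac1{\sqrt N}\sum_{x\in\Lambda_N}G(x)^\dagger\big(\Q_x(t)-\m_t(x)\big).
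\]
Let $K(\mu)$ be the smallest constant such that $\E_\mu[\Y_0^N(G)^2]\le K(\mu)\|G\|_N^2$ for all $G$. It vanishes for a deterministic configuration. It is at most $C$ for product laws and, by Proposition \ref{prop:var}, for the NESS. Assumption (H2) of \cite{DC} says that $K(\mu^N)$ is bounded.

For $\q,\q'\in\mathcal T_\kappa$, let $\Sigma(\q,\q')$ be the symmetric matrix with entries
\begin{equation}\label{eq:Sigma}
\begin{aligned}
\Sigma_{11}&=D[\rho(1-\rho')+\rho'(1-\rho)],\qquad \Sigma_{12}=D[\mathcal E(1-\rho')+\mathcal E'(1-\rho)],\\
\Sigma_{22}&=D[m_2(\q)(1-\rho')+m_2(\q')(1-\rho)]+(\mathcal E-\rho)(\kappa\rho'-\mathcal E')+(\mathcal E'-\rho')(\kappa\rho-\mathcal E).
\end{aligned}
\end{equation}
It is positive semidefinite (see \eqref{eq:Ups}) and Lipschitz, and $\Sigma(\q,\q)=2D\chi(\q)$. For a profile $\m$ with $\m(0)=\q_\ell$ and $\m(N)=\q_r$, define
\[
\Gamma_N(\m;G,H)=N\sum_{x=0}^{N-1}c_x\,\nabla G(x)^\dagger\,\Sigma\big(\m(x),\m(x+1)\big)\,\nabla H(x).
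\]
Finally, for $F\in C^3(\R^n)$, let $[F]_j=\sum_{k_1,\dots,k_j}\|\partial_{k_1}\cdots\partial_{k_j}F\|_\infty$.

\begin{theorem}[Uniform Gaussian approximation]\label{thm:main}
There is a constant $C$, depending only on $\kappa$, with the following property. Let $\mu$ be any initial law, let $t_1,\dots,t_n\ge0$, and let $G_1,\dots,G_n$ satisfy $\|G_k\|_\BV\le1$. Let $Z$ be a centered Gaussian vector, independent of $\eta(0)$, with
\begin{equation}\label{eq:cov}
\E[Z_kZ_l]=\int_0^{t_k\wedge t_l}\Gamma_N(\m_s;P_{t_k-s}G_k,P_{t_l-s}G_l)\dd s .
\end{equation}
Then, for every $F\in C^3(\R^n)$ with $[F]_2+[F]_3<\infty$,
\[
\Big|\E F\big((\Y^N_{t_k}(G_k))_{k}\big)-\E F\big((\Y_0^N(P_{t_k}G_k)+Z_k)_{k}\big)\Big|
\le C\,\frac{1+\sqrt{K(\mu)}}{\sqrt N}\,\big([F]_2+[F]_3\big).
\]
\end{theorem}

\begin{remark}[Functionals of the path]
The constant does not depend on $n$. By Riemann approximation, the same rate therefore holds for functionals such as $f\big(T^{-1}\int_0^Tg(\Y_t^N(G))\dd t\big)$, uniformly in $T$, when $f$ and $g$ have bounded derivatives of orders $1$ to $3$.
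\end{remark}

For stationary and local Gibbs states, the rate also holds in Kolmogorov distance. For $G=(g_1,g_2)^\dagger$, set $\gamma(G)=\|g_2\|_N$ if $g_2$ is not identically zero, and $\gamma(G)=\|g_1\|_N$ otherwise.

\begin{theorem}[Berry--Esseen bound]\label{thm:BE}
Let $\mathcal K$ be a compact convex subset of the interior of $\mathcal T_\kappa$ that contains $\q_\ell$ and $\q_r$. Let $\mu$ be either $\mu_\st^N$ or a product law $\bigotimes_x\nu_{\q(x)}$ with arbitrary $\q(x)\in\mathcal K$. Let $t\ge0$ and $0<\|G\|_\BV\le1$. Then $\sigma^2=\Var\Y_t^N(G)$ is at least $c_{\mathcal K}\gamma(G)^2$, and
\[
\sup_{a\in\R}\big|\p_\mu(\Y_t^N(G)\le a)-\Phi(a/\sigma)\big|\le\frac{C_{\mathcal K}}{\gamma(G)^3\sqrt N}.
\]
\end{theorem}

\begin{remark}[Optimality]
Take $G=\mathbf e_1/2$. The number of particles is an integer with variance $O(N)$, so its law has an atom of mass at least $cN^{-1/2}$. Hence the rate in Theorem \ref{thm:BE} cannot be improved. For Theorem \ref{thm:main}, take $\q_\ell=\q_r=\q$ with $\rho\ne\frac12$, the invariant law $\nu_\q^{\otimes\Lambda_N}$ and $F=\sin$, and let $t\to\infty$. The second expectation tends to $0$. The first one is of exact order $N^{-1/2}$, because the binomial law has a non-zero third cumulant.
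\end{remark}

\subsection{Non-equilibrium dynamical fluctuations}

We now fix $\theta,\q_\ell,\q_r$ and let $N\to\infty$. Let $T_t$ be the semigroup generated by $D\partial_u^2$ on $[0,1]$. The boundary conditions are Dirichlet if $\theta<1$ and Neumann if $\theta>1$. If $\theta=1$, they are $G'(0)=G(0)$ and $G'(1)=-G(1)$. Let $\mathcal S_\theta$ be the space of smooth $\R^2$-valued functions all of whose derivatives of even order satisfy these conditions.

Set $\bar\q=(\bar\rho,\bar{\mathcal E})^\dagger=\frac12(\q_\ell+\q_r)$. The stationary profile $\q_\st(u)$ equals $\q_\ell+u(\q_r-\q_\ell)$ if $\theta<1$, equals $\q_\ell+\frac{1+u}3(\q_r-\q_\ell)$ if $\theta=1$, and equals $\bar\q$ if $\theta>1$. For a continuous profile $\q$, define
\begin{multline*}
\Gamma(\q;G,H)=2D\int_0^1G'(u)^\dagger\chi(\q(u))H'(u)\dd u\\
+\ind_{\{\theta=1\}}\Big\{G(0)^\dagger\Sigma(\q_\ell,\q(0))H(0)+G(1)^\dagger\Sigma(\q_r,\q(1))H(1)\Big\}.
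\end{multline*}
This is the form $\langle\nabla G,\nabla H\rangle_{\theta,\q}$ of \cite{DC}. The part of the field produced by the dynamics is
\[
\X_t^N(G)=\Y_t^N(G)-\Y_0^N(P_tG).
\]

\begin{theorem}[Dynamical fluctuations]\label{thm:dyn}
Assume that, under $\mu^N$, the measure $N^{-1}\sum_x\Q_x\delta_{x/N}$ converges weakly in probability to $\q^{\mathrm{ini}}(u)\dd u$. Set $\q_t=\q_\st+T_t(\q^{\mathrm{ini}}-\q_\st)$. Let $G_1,\dots,G_n:[0,1]\to\R^2$ have bounded variation, and let $T>0$. Then the conditional law of $(\X^N_\cdot(G_k))_k$ given $\eta(0)$ converges in probability, weakly on $\mathcal D([0,T],\R^n)$. The limit is the law of the continuous centered Gaussian process $\X$ with covariance
\begin{equation}\label{eq:covlim}
\E[\X_t(G)\X_{t'}(H)]=\int_0^{t\wedge t'}\Gamma(\q_s;T_{t-s}G,T_{t'-s}H)\dd s .
\end{equation}
If moreover $K(\mu^N)$ is bounded and $\Y_0^N$ converges in law to $\Y_0$ in $\mathcal S_\theta'$, then $\Y^N$ converges in $\mathcal D([0,T],\mathcal S'_\theta)$ to $\Y_0(T_t\,\cdot)+\X_t$, with $\X$ independent of $\Y_0$.
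\end{theorem}

The last assertion is \cite[Theorem 3.11]{DC}. The first one makes no assumption on the initial fluctuations.

\subsection{Non-equilibrium stationary fluctuations}

Let $\Y_\st^N$ be the fluctuation field under $\mu_\st^N$, and set $\varepsilon_N=N^{-1}+\ind_{\{\theta\ne1\}}N^{-|1-\theta|}$. For $\theta\le1$, define
\[
\sigma^2(G)=\int_0^\infty\Gamma(\q_\st;T_sG,T_sG)\dd s .
\]
This is the variance found in \cite[Theorem 3.14]{DC}. For $\theta>1$ and $G=(g_1,g_2)^\dagger$, define
\begin{equation}\label{eq:neumann}
\begin{gathered}
\sigma^2(G)=\int_0^1G(u)^\dagger\chi(\bar\q)G(u)\dd u+\vartheta\Big(\int_0^1g_2(u)\dd u\Big)^2,\\
\vartheta=\frac{(\kappa-2)(1-\bar\rho)(\rho_\ell\mathcal E_r-\rho_r\mathcal E_\ell)^2}{4(\kappa-1)\rho_\ell\rho_r(\rho_\ell+\rho_r)}.
\end{gathered}
\end{equation}

\begin{theorem}[Stationary fluctuations]\label{thm:stat}
For every $\theta\ge0$, the field $\Y_\st^N$ converges in law in $\mathcal S'_\theta$ to the centered Gaussian field with variance $\sigma^2(\cdot)$. For every non-zero $G\in\mathcal S_\theta$, there is $C=C(G,\kappa,\theta,\q_\ell,\q_r)$ such that
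\[
\sup_{a\in\R}\big|\mu_\st^N(\Y_\st^N(G)\le a)-\Phi(a/\sigma(G))\big|\le C\big(N^{-1/2}+\varepsilon_N\big).
\]
\end{theorem}

\begin{remark}
The vector left undetermined in \cite[Theorem 3.17]{DC} is thus centered Gaussian with covariance $\chi(\bar\q)+\vartheta\,\mathbf e_2\mathbf e_2^\dagger$. We have $\vartheta>0$ exactly when $\kappa\ge3$ and the two reservoirs have different mean energies per particle. In that case the limit is not the equilibrium white noise, however slow the reservoirs are.
\end{remark}

\subsection{Local equilibrium}

All the results above rest on the following estimate, which is a quantitative, fixed-time counterpart of \cite[Proposition 5.6]{DC}. Let $L(t)=N\sqrt{t\wedge1}$ be the diffusive length.

\begin{theorem}[Local equilibrium]\label{thm:LE}
Let $B\subset\Lambda_N$ be an interval and let $f$ be a function of $(\eta_x)_{x\in B}$ with $|f|\le1$. For every initial law $\mu$ and all $0<h\le t$,
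\[
\bigg\|\E_\mu\big[f(\eta(t))\,\big|\,\F_{t-h}\big]-\int f\dd\bigotimes_{x\in B}\nu_{\m_t(x)}\bigg\|_{L^2(\p_\mu)}\le C_{|B|}\,\frac{1+\sqrt{K(\mu)}}{\sqrt{L(h)}} .
\]
\end{theorem}

\section{Dynkin's martingale}\label{sec:dynkin}

\subsection{Estimates on the random walk}

For $x\le y$, let $R(x,y)=R(y,x)=\sum_{z=x}^{y-1}c_z^{-1}$ be the resistance between $x$ and $y$. On test functions, $A$ is symmetric and negative definite, with Dirichlet form
\[
\Dir(G)=-\langle G,AG\rangle_N=DN\sum_{x=0}^{N-1}c_x|\nabla G(x)|^2 .
\]
Differentiating $\|P_tG\|_N^2$ gives
\begin{equation}\label{eq:energy}
\int_0^\infty\Dir(P_tG)\dd t=\tfrac12\|G\|_N^2 .
\end{equation}

\begin{lemma}\label{lem:walk}
For all $t>0$,
\begin{align}
p_t(x,y)&\le C/L(t) && (x,y\in\Lambda_N),\label{eq:diag}\\
\|p_t(x,\cdot)-p_t(y,\cdot)\|_1&\le C R(x,y)/L(t) && (x,y\in\bar\Lambda_N),\label{eq:tv}\\
\textstyle\sum_yp_t(x,y)R(x,y)&\le CL(t) && (x\in\Lambda_N,\ t\le1),\label{eq:disp}\\
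\Dir(P_tG)&\le C\|G\|_\BV^2\,t^{-1/2}.\label{eq:bv}
\end{align}
\end{lemma}

\begin{proof}
On $\Lambda_N$, the kernel $p_t$ is at most the kernel of the reflected walk. The eigenvalues of the latter are $2DN^2(1-\cos\frac{\pi k}{N-1})\ge4Dk^2$ for $0\le k\le N-2$. Its normalized eigenvectors are bounded by $\sqrt{2/(N-1)}$. This gives \eqref{eq:diag}.

The left side of \eqref{eq:tv} is non-increasing in $t$. We may thus assume $t\le1$, $x<y$ and $L=L(t)\ge1$. Run independent walks $X,Y$ from $x,y$ until they meet. The function $R(0,\cdot)$ is harmonic, so $V=R(0,Y)-R(0,X)$, stopped at the meeting time, is a non-negative martingale. Let $\tau$ be its exit time from $(0,L)$. Then $\p(V_\tau\ge L)\le V_0/L$.

Since $R(0,N)\ge N\ge L$, before time $\tau$ one of the walks lies in $\Lambda_N$. It has a jump of rate $DN^2$ that changes $V$ by $\pm1$. Apply the generator to $1-e^{-V/L}$. The first-order terms cancel, and by concavity the drift is at most $-cN^2/L^2$ before $\tau$. Hence $\E\tau\le CV_0L/N^2$. The probability that the walks have not met by time $t$ is at most $V_0/L+\E\tau/t\le CV_0/L$. The coupling inequality gives \eqref{eq:tv}.

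Next, $AR(x,\cdot)=2DN^2\ind_{\{x\}}$. The left side of \eqref{eq:disp} therefore equals $2DN^2\int_0^tp_s(x,x)\dd s$, and \eqref{eq:diag} applies.

Finally, \eqref{eq:tv} gives $c_x|\nabla P_{2t}G(x)|\le C\|G\|_\infty/L(t)$. Since
\[
\Dir(P_tG)=DN\sum_xc_x\nabla G(x)^\dagger\nabla P_{2t}G(x),
\]
we get \eqref{eq:bv} for $t\le1$. For $t\ge1$, monotonicity and \eqref{eq:energy} give $\Dir(P_tG)\le\|G\|_N^2/(2t)$.
\end{proof}

\subsection{The martingale and its quadratic variation}

Fix $t$ and $G$, and set $H_s=\ind_{\{s<t\}}P_{t-s}G$. By \eqref{eq:grad},
\begin{equation}\label{eq:mart}
X_s=\Y^N_{s\wedge t}(P_{t-s\wedge t}G)-\Y_0^N(P_tG)
\end{equation}
is a martingale with $X_0=0$ and $X_t=\X_t^N(G)$. Moves across the bond $\{x,x+1\}$ occur at total rate at most $CN^2c_x$. Each of them changes $X$ by at most $CN^{-1/2}|\nabla H_s(x)|$.

The predictable covariation of two such martingales has density
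\[
\hat\Gamma(\eta(s);H_s,H'_s),\qquad\hat\Gamma(\eta;H,H')=N\sum_{x=0}^{N-1}c_x\nabla H(x)^\dagger\Upsilon_x(\eta)\nabla H'(x).
\]
Here, with $y=x+1$,
\begin{equation}\label{eq:Ups}
\Upsilon_x=D\ind_{\{\xi_x\ne\xi_y\}}(\Q_x-\Q_y)(\Q_x-\Q_y)^\dagger+\big[\zeta_x(D\xi_y-\zeta_y)+\zeta_y(D\xi_x-\zeta_x)\big]\mathbf e_2\mathbf e_2^\dagger ,
\end{equation}
and on the two boundary bonds this expression is averaged over the state of the reservoir site. The integral of \eqref{eq:Ups} against $\nu_\q\otimes\nu_{\q'}$ is $\Sigma(\q,\q')$. Both $\hat\Gamma(\eta;H,H)$ and $\Gamma_N(\m;H,H)$ are at most $C\Dir(H)$.

The next bound is \cite[Proposition 5.1]{DC}. We recall its short proof.

\begin{proposition}\label{prop:var}
For all $t$ and $G$, we have $\E_\mu[\Y_t^N(G)^2]\le(K(\mu)+C)\|G\|_N^2$. Moreover $K(\mu_\st^N)\le C$.
\end{proposition}

\begin{proof}
The variables $\Y_0^N(P_tG)$ and $X_t$ are orthogonal. The first has variance at most $K(\mu)\|G\|_N^2$. The second has variance at most $C\|G\|_N^2$, by \eqref{eq:energy}. For the last claim, start from a deterministic configuration and let $t\to\infty$.
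\end{proof}

\section{Gaussian approximation}\label{sec:gauss}

In this section we take Theorem \ref{thm:LE} for granted.

\subsection{Proof of Theorem \ref{thm:main}}

Let $X^k$ and $H^k$ be associated with $(t_k,G_k)$ as in \eqref{eq:mart}. Set $T=\max_kt_k$ and $W_k(s)=\Dir(H_s^k)$. We have $\|H^k_s\|_\infty\le1$, $\int W_k\le\frac12$ and $W_k(s)\le C|t_k-s|^{-1/2}$. It follows that, for all $a\in\R$ and $0<\delta\le s$,
\begin{gather}
\int_0^\infty W_k(s)\big(1+|s-a|^{-1/4}\big)\dd s\le C,\label{eq:W1}\\
\int_{s-\delta}^sW_k(v)\dd v\le C\delta^{3/4}|t_k-s|^{-1/4}.\label{eq:W2}
\end{gather}
For \eqref{eq:W1}, use the pointwise bound on $W_k$ where $|s-a|\le1$, and the integral bound elsewhere. For \eqref{eq:W2}, the integral is at most $C\delta^{1/2}$ if $|t_k-s|\le2\delta$, and at most $C\delta|t_k-s|^{-1/2}$ otherwise.

\medskip

\emph{Step 1: comparison of generators.} Let $Z(s)$ be a centered Gaussian process with independent increments and covariance density $\Gamma_N(\m_s;H^k_s,H^l_s)$, independent of the particle system. Then $Z(T)$ has covariance \eqref{eq:cov}. Define the $\F_0$-measurable function
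\[
u(s,z)=\E\Big[F\big((\Y_0^N(P_{t_k}G_k))_k+z+Z(T)-Z(s)\big)\,\Big|\,\F_0\Big].
\]
It solves $\partial_su=-\frac12\sum_{k,l}\Gamma_N(\m_s;H^k_s,H^l_s)\partial_{kl}u$. Each of its second and third derivatives in $z$ is bounded by the supremum norm of the corresponding derivative of $F$.

We have to estimate $\E u(T,X_T)-\E u(0,0)$. By It\^o's formula and a Taylor expansion of the jumps, this quantity equals
\begin{equation}\label{eq:ito}
\frac12\sum_{k,l}\int_0^T\E\big[\partial_{kl}u(s,X_s)\,\mathcal R_s^{kl}\big]\dd s+\mathrm{Err},
\end{equation}
where $\mathcal R_s^{kl}=\hat\Gamma(\eta(s);H^k_s,H^l_s)-\Gamma_N(\m_s;H^k_s,H^l_s)$ and
\[
|\mathrm{Err}|\le C\sum_{k,l,j}\|\partial_{klj}F\|_\infty\int_0^TN^{1/2}\sum_xc_x|\nabla H^k_s(x)|\,|\nabla H^l_s(x)|\,|\nabla H^j_s(x)|\dd s .
\]
Since $|\nabla H^j_s|\le2$, each integral is at most $CN^{-1/2}\int\sqrt{W_kW_l}$. Hence $|\mathrm{Err}|\le C[F]_3N^{-1/2}$.

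\medskip

\emph{Step 2: dyadic decomposition.} Set $\epsilon=(1+\sqrt{K(\mu)})N^{-1/2}$. Apply Theorem \ref{thm:LE} to the entries of each $\Upsilon_x$. Minkowski's inequality and the Cauchy--Schwarz inequality then give, for $0<\delta\le s\wedge1$,
\begin{equation}\label{eq:mix}
\big\|\E[\mathcal R^{kl}_s\,|\,\F_{s-\delta}]\big\|_2\le C\epsilon\,\delta^{-1/4}\sqrt{W_k(s)W_l(s)} .
\end{equation}
Fix $s>0$, and let $\delta_i=2^{-i}(s\wedge1)$ and $\psi=\partial_{kl}u(s,\cdot)$. Almost surely there is no jump at time $s$, so that
\[
\psi(X_s)=\psi(X_{s-\delta_0})+\sum_{i\ge0}\big(\psi(X_{s-\delta_{i+1}})-\psi(X_{s-\delta_i})\big),
\]
with bounded partial sums. The $i$-th term of the series is $\F_{s-\delta_{i+1}}$-measurable. By \eqref{eq:W2}, its $L^2$ norm is at most
\[
C\sum_j\|\partial_{klj}F\|_\infty\,\delta_i^{3/8}|t_j-s|^{-1/8}.
\]
Multiply each term by $\mathcal R_s^{kl}$ and use \eqref{eq:mix}. Since $\sum_i\delta_i^{3/8-1/4}\le C$, we obtain
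\[
\big|\E[\psi(X_s)\mathcal R_s^{kl}]\big|\le C\epsilon\,\big(W_k(s)+W_l(s)\big)\Big\{\|\partial_{kl}F\|_\infty(s\wedge1)^{-1/4}+\sum_j\|\partial_{klj}F\|_\infty|t_j-s|^{-1/8}\Big\}.
\]
Integrate in $s$ using \eqref{eq:W1}, and sum over $k,l$. The first term in \eqref{eq:ito} is thus at most $C\epsilon([F]_2+[F]_3)$ in absolute value. \qed

\subsection{Proof of Theorem \ref{thm:BE}}

Constants may now depend on $\mathcal K$. It suffices to treat product laws, because the stationary case follows by letting $t\to\infty$ at fixed $N$. Write $\gamma=\gamma(G)\le1$. We represent the configuration as a thinning of another one, and use the extra randomness to smooth the indicator function.

Let $\alpha<1$ be close to $1$, depending only on $\mathcal K$. If $g_2\ne0$, let $\eta'$ be the EPE in which all initial and reservoir parameters $\mathfrak p$ are replaced by $\mathfrak p/\alpha$, the particle densities being unchanged. In its representation by cells, keep each mark $1$ at time $t$ independently with probability $\alpha$, and turn it into $0$ otherwise. The moves ignore the marks and distinct cells have distinct ancestors. This operation is therefore equivalent in law to thinning the initial and reservoir marks, so it produces the law of $\eta(t)$. In this case set $(g,n_x,n_x')=(g_2,\zeta_x(t),\zeta'_x(t))$ and $G'=(g_1+(1-\alpha)g_2,\alpha g_2)^\dagger$.

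If $g_2=0$, let $\eta'$ have all initial and reservoir densities $\q$ replaced by $\q/\alpha$. The occupation variables evolve as a stirring process, so the same argument shows that $\xi(t)$ is in law an $\alpha$-thinning of $\xi'(t)$. In this case set $(g,n_x,n'_x)=(g_1,\xi_x(t),\xi'_x(t))$ and $G'=\alpha G$.

In both cases, let $Y'$ be the fluctuation field of $\eta'(t)$ evaluated at $G'$. Then
\[
\Y_t^N(G)\overset{\text{law}}=Y'+\frac1{\sqrt N}\sum_xg(x)(n_x-\alpha n_x').
\]
Given $\eta'$, the terms of the sum are independent, centered and bounded by $CN^{-1/2}$. Their total variance is $U=\alpha(1-\alpha)N^{-1}\sum_xg(x)^2n'_x$. Let $\bar U=\E U$. The mean profile stays in $\mathcal K$, so $\bar U\ge c\gamma^2$. Proposition \ref{prop:var} gives $\E|U-\bar U|\le CN^{-1/2}$. Also $\sigma^2=\Var Y'+\bar U$, which proves the lower bound on $\sigma^2$.

We use the classical Berry--Esseen theorem \cite[Chapter XVI.5]{Fel}: a sum of independent centered variables bounded by $M$, with variance $U$, is within Kolmogorov distance $CM/\sqrt U$ of the normal law of variance $U$. Apply it conditionally on $\eta'$, on the event $\{U\ge\bar U/2\}$. The complement of this event has probability at most $2\E|U-\bar U|/\bar U$. Note also that
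\begin{equation}\label{eq:varchange}
\sup_z\big|\Phi(z/\sqrt v)-\Phi(z/\sqrt{v'})\big|\le C\,|v-v'|/\min(v,v').
\end{equation}
With $F_a(z)=\Phi((a-z)/\sqrt{\bar U})$, we obtain
\[
\big|\p(\Y_t^N(G)\le a)-\E F_a(Y')\big|\le C\gamma^{-2}N^{-1/2}.
\]

Now apply Theorem \ref{thm:main} to $Y'$. The initial term is a sum of independent centered variables bounded by $CN^{-1/2}$, so Lindeberg's replacement applies to it. We get a centered Gaussian variable $Z'$, of some variance $v$, such that for every $F$
\[
|\E F(Y')-\E F(Z')|\le CN^{-1/2}\big(\|F''\|_\infty+\|F'''\|_\infty\big).
\]
For $F=F_a$ the right side is at most $C\gamma^{-3}N^{-1/2}$, and $\E F_a(Z')=\Phi(a/\sqrt{v+\bar U})$. The choice $F(z)=z^2$ gives $|v+\bar U-\sigma^2|\le CN^{-1/2}$. We conclude by \eqref{eq:varchange}. \qed

\section{Identification of the limit}\label{sec:limit}

In this section and the next, constants may depend on $\theta$, the reservoirs and the test functions. We write $b=N^{1-\theta}$. The stationary mean profile is harmonic:
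\[
\m_\st(x)=\q_\ell+(\q_r-\q_\ell)\frac{N^\theta+x-1}{2N^\theta+N-2}\qquad(x\in\Lambda_N).
\]
Hence $\max_{x\in\Lambda_N}|\m_\st(x)-\q_\st(x/N)|\le C\varepsilon_N$.

\subsection{Convergence of the semigroups}

Let $G\in\mathcal S_\theta$ and $f_s=T_sG$. By eigenfunction expansion, $\|f_s\|_{C^3}$ is bounded, and it decays exponentially if $\theta\le1$. If $\theta\ge1$, set $\beta_s=0$. If $\theta<1$, let $\beta_s$ be the affine function on $[0,1]$ with
\[
\beta_s(0)=(b^{-1}-N^{-1})f_s'(0),\qquad\beta_s(1)=-(b^{-1}-N^{-1})f'_s(1).
\]
Let $\tilde f_s$ be the discrete test function associated with $f_s+\beta_s$.

\begin{lemma}\label{lem:semi}
Let $T<\infty$, or $T=\infty$ if $\theta\le1$. Then
\[
\sup_{s<T}\|P_sG-T_sG\|_N^2+\int_0^T\Dir(P_sG-\tilde f_s)\dd s\le C_T\,\varepsilon_N^2 .
\]
\end{lemma}

\begin{proof}
Let $\psi_s=A\tilde f_s-\partial_s\tilde f_s$ on $\Lambda_N$. The constants in the $O$-terms below are proportional to $\|f_s\|_{C^3}$. For $2\le x\le N-2$, Taylor's formula gives $\psi_s(x)=O(\varepsilon_N)$. At the left end,
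\[
\psi_s(1)=DN\big[N\nabla\tilde f_s(1)-b\tilde f_s(1)\big]+O(1),\qquad N\nabla\tilde f_s(1)=f_s'(0)+O(\varepsilon_N).
\]
We claim that $b\tilde f_s(1)=f'_s(0)+O(\varepsilon_N)$. For $\theta<1$ this follows from $f_s(0)=0$ and the choice of $\beta_s$. For $\theta=1$ it is the Robin condition. For $\theta>1$ we have $f_s'(0)=0$ and $b\le\varepsilon_N$. The right end is similar. Therefore
\[
|\langle\psi_s,H\rangle_N|\le C\varepsilon_N\|f_s\|_{C^3}\|H\|_\infty\quad\text{for all }H.
\]
By the Cauchy--Schwarz inequality, $\|H\|_\infty^2\le C(\Dir(H)+\|H\|_N^2)$. If $\theta\le1$, then $b\ge1$ and $\|H\|_\infty^2\le C\Dir(H)$.

The difference $e_s=P_sG-\tilde f_s$ satisfies $\|e_0\|_N\le C\varepsilon_N$ and
\[
\tfrac12\partial_s\|e_s\|_N^2=-\Dir(e_s)+\langle\psi_s,e_s\rangle_N .
\]
Young's inequality, followed by Gr\"onwall's lemma when $\theta>1$, gives the result.
\end{proof}

The same expansions give $\Dir(\tilde f_s)\le C\|f_s\|^2_{C^3}$. Now let $\q$ be a Lipschitz profile, and let $\tilde f,\tilde g$ be built as above from $f,g\in\mathcal S_\theta$. Then
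\begin{equation}\label{eq:consist}
\big|\Gamma_N(\m;\tilde f,\tilde g)-\Gamma(\q;f,g)\big|\le C_\q\|f\|_{C^3}\|g\|_{C^3}\Big(\varepsilon_N+\max_{x\in\Lambda_N}|\m(x)-\q(x/N)|\Big).
\end{equation}
Indeed, the bulk terms form a Riemann sum. The boundary terms are $O(b^{-1})$ if $\theta<1$ and $O(b)$ if $\theta>1$. If $\theta=1$, they approximate those of $\Gamma$ within the stated error.

\subsection{Proof of Theorem \ref{thm:dyn}}

The conditional law of $\X^N$ given $\eta(0)$ is its law for the process started from $\eta(0)$. For the first assertion, it is therefore enough to consider deterministic initial configurations whose empirical measures converge to $\q^{\mathrm{ini}}(u)\dd u$.

\medskip

\emph{Finite-dimensional distributions.} For $G\in\mathcal S_\theta$, we have
\[
\langle\m_s-\m_\st,G\rangle_N=\langle\m_0-\m_\st,P_sG\rangle_N .
\]
By Lemma \ref{lem:semi}, $\m_s$ converges weakly to $\q_s$. For $s>0$ the convergence is uniform, since \eqref{eq:tv} gives $|\m_s(x)-\m_s(y)|\le C|x-y|/L(s)$ on $\Lambda_N$. Lemma \ref{lem:semi}, \eqref{eq:consist} and dominated convergence now show that \eqref{eq:cov} converges to \eqref{eq:covlim} for test functions in $\mathcal S_\theta$.

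By \eqref{eq:energy} and its continuous analogue, these two bilinear forms are bounded with respect to $\|\cdot\|_N$ and $\|\cdot\|_{L^2}$ respectively. The space $\mathcal S_\theta$ is dense in $L^2$, and $\|G\|_N\to\|G\|_{L^2}$ when $G$ has bounded variation. The convergence thus extends to such functions. Theorem \ref{thm:main}, with $K(\mu)=0$, gives the convergence of the finite-dimensional distributions.

\medskip

\emph{Tightness.} Let $G$ have bounded variation and let $s<t$. The increment $\X_t^N(G)-\X^N_s(G)$ is the terminal value of a difference of two martingales of the form \eqref{eq:mart}. Its jumps are at most $CN^{-1/2}$. Its predictable quadratic variation is at most
\[
C\|P_{t-s}G-G\|_N^2+C\int_0^{t-s}\Dir(P_vG)\dd v\le C\sqrt{t-s}.
\]
Here we used \eqref{eq:bv} and $\|P_hG-G\|_N^2\le\langle G,G-P_hG\rangle_N=\int_0^h\Dir(P_{v/2}G)\dd v$.

The Burkholder--Rosenthal inequality \cite{LLP} bounds the $L^6$ norm of a martingale by $C(\sqrt V+J)$, when its predictable quadratic variation is at most $V$ and its jumps are at most $J$. So the increment has sixth moment at most $C(t-s)^{3/2}$ when $t-s\ge N^{-2}$. By Kolmogorov's criterion, the linear interpolation of $\X^N(G)$ on the grid $N^{-2}\mathbb Z$ is tight in $C([0,T])$.

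In a time interval of length $N^{-2}$, the number of moves across each bond is dominated by a Poisson variable of bounded mean. By Minkowski's inequality, the oscillation of $N^{-1/2}\sum_xG(x)^\dagger\Q_x$ in that interval has $L^6$ norm at most $CN^{-1/2}\|G\|_\BV$. The same bound holds for the oscillation of its mean. A union bound over the $O(N^2)$ intervals shows that the interpolation error tends to $0$ uniformly, in probability. This proves the first assertion.

\medskip

\emph{The initial field.} Assume the additional hypotheses, and let $G\in\mathcal S_\theta$. By Lemma \ref{lem:semi}, $\Y_0^N(P_tG-T_tG)\to0$ in $L^2$ for each $t$. The spectral theorem gives $\|AP_tG\|_N^2\le\Dir(G)/t\le C/t$. Hence
\[
\E\int_0^T t^{1/2}\,\big|\partial_t\Y_0^N(P_tG)\big|^2\dd t\le C_T .
\]
By the Cauchy--Schwarz inequality, the paths $t\mapsto\Y_0^N(P_tG)$ are tight in $C([0,T])$. They therefore converge to $\Y_0(T_\cdot G)$. By the first assertion, the convergence is joint with that of $\X^N$ and the limits are independent. Mitoma's theorem \cite{Mit} reduces tightness in $\mathcal D([0,T],\mathcal S_\theta')$ to tightness for each test function, and this completes the proof. \qed

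\section{The stationary picture}\label{sec:stat}

We prove Theorem \ref{thm:stat}. Apply Theorem \ref{thm:main} with $\mu=\mu_\st^N$ and $F(z)=z^2$, and let $t\to\infty$. Since $P_tG\to0$, we get
\[
\big|\Var\Y_\st^N(G)-v_N\big|\le CN^{-1/2},\qquad v_N=\int_0^\infty\Gamma_N(\m_\st;P_sG,P_sG)\dd s .
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
|v_N-\sigma^2(G)|\le C\varepsilon_N .
\end{equation}
Indeed, $\gamma(G)$ is bounded away from zero for large $N$ when $G\in\mathcal S_\theta$ is non-zero. Theorem \ref{thm:BE} and \eqref{eq:varchange} then give $\sigma(G)>0$ and the stated rate. Convergence in $\mathcal S_\theta'$ follows from L\'evy's continuity theorem on nuclear spaces.

\subsection{Dirichlet and Robin cases}

Let $\theta\le1$. By Lemma \ref{lem:semi} with $T=\infty$, replacing $P_sG$ by $\tilde f_s$ in $v_N$ costs $O(\varepsilon_N)$. Then \eqref{eq:goal} follows from \eqref{eq:consist} and the exponential decay of $\|f_s\|_{C^3}$.

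\subsection{Neumann case}

Let $\theta>1$, so that $b\le1$, and write $H_s=P_sG$. By \eqref{eq:energy}, replacing $\m_\st$ by $\bar\q$ on $\Lambda_N$ costs $O(\varepsilon_N)$. Set
\[
E_\ell=\Sigma(\q_\ell,\bar\q)-2D\chi(\bar\q),\qquad E_r=\Sigma(\q_r,\bar\q)-2D\chi(\bar\q),\qquad E=E_\ell+E_r .
\]
We have $\partial_s\langle H_s,\chi(\bar\q)H_s\rangle_N=-2DN\sum_xc_x\nabla H_s(x)^\dagger\chi(\bar\q)\nabla H_s(x)$. Therefore
\begin{equation}\label{eq:vN}
v_N=\langle G,\chi(\bar\q)G\rangle_N+b\int_0^\infty\Big[H_s(1)^\dagger E_\ell H_s(1)+H_s(N-1)^\dagger E_rH_s(N-1)\Big]\dd s+O(\varepsilon_N).
\end{equation}
Let $\bar H_s$ be the average of $H_s$ over $\Lambda_N$. It satisfies $\partial_s\bar H_s=-Db\frac N{N-1}\big(H_s(1)+H_s(N-1)\big)$, so that
\begin{equation}\label{eq:mass}
\frac{N-1}{4DN}\,\bar H_0^\dagger E\bar H_0=b\int_0^\infty\tfrac12\,\bar H_s^\dagger E\big(H_s(1)+H_s(N-1)\big)\dd s .
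\end{equation}
Let $o_s=\max_{x,y\in\Lambda_N}|H_s(x)-H_s(y)|$. The integrands in \eqref{eq:vN} and \eqref{eq:mass} differ by at most $Co_s(o_s+|H_s(1)|)$. We show that the integral of this quantity is bounded uniformly in $N$.

Both $o_s^2$ and $b|H_s(1)|^2$ are at most $\Dir(H_s)$, so their integrals are bounded. Summing $AH_s$ over $\{1,\dots,x\}$ gives $|\nabla H_s(x)|\le N^{-\theta}|H_s(1)|+N^{-1}\|AH_s\|_N$ for $1\le x\le N-2$. Hence
\[
o_s\le b|H_s(1)|+\|AH_s\|_N .
\]
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-A$ on scalar test functions. By the min-max principle and comparison with the reflected walk, $\lambda_2\ge4D$. For $s\ge1$, this gives
\[
\|AH_s\|_N\le\|G\|_N\big(\lambda_1e^{-\lambda_1s}+Ce^{-s}\big),
\]
whose integral is bounded independently of $\lambda_1$. Since $\|H_s\|_\infty\le\|G\|_\infty$, and the interval $s\le1$ contributes a bounded amount, the claim follows.

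Replacing Riemann sums by integrals, and writing $\bar G=\int_0^1G(u)\dd u$, we conclude that
\[
v_N=\int_0^1G(u)^\dagger\chi(\bar\q)G(u)\dd u+\frac1{4D}\,\bar G^\dagger E\,\bar G+O(\varepsilon_N).
\]
It remains to compute $E$. By \eqref{eq:Sigma}, the map $\q\mapsto\Sigma(\q,\bar\q)$ is affine, except for the term $D(1-\bar\rho)m_2(\q)\mathbf e_2\mathbf e_2^\dagger$. Using \eqref{eq:m2}, we find
\begin{align*}
E&=(D-1)(1-\bar\rho)\Big(\frac{\mathcal E_\ell^2}{\rho_\ell}+\frac{\mathcal E_r^2}{\rho_r}-\frac{(\mathcal E_\ell+\mathcal E_r)^2}{\rho_\ell+\rho_r}\Big)\mathbf e_2\mathbf e_2^\dagger\\
&=(D-1)(1-\bar\rho)\,\frac{(\rho_\ell\mathcal E_r-\rho_r\mathcal E_\ell)^2}{\rho_\ell\rho_r(\rho_\ell+\rho_r)}\,\mathbf e_2\mathbf e_2^\dagger .
\end{align*}
Thus $E=4D\vartheta\,\mathbf e_2\mathbf e_2^\dagger$, and \eqref{eq:goal} holds with the variance \eqref{eq:neumann}. \qed

\section{Local equilibrium property}\label{sec:LE}

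We now prove Theorem \ref{thm:LE}. Constants again depend only on $\kappa$, and on $|B|$ where a block $B$ is involved. The first three subsections concern a general marked process, started from a configuration that is deterministic up to the ordering of the cells.

For $\varphi:\mathcal M\to[-1,1]$, define
\[
a_x^\varphi=\frac{\xi_x}d\sum_{i\text{ cell of }x}\varphi(\omega_i)\quad(x\in\Lambda_N),\qquad a_0^\varphi=\rho_\ell\pi_\ell(\varphi),\qquad a_N^\varphi=\rho_r\pi_r(\varphi).
\]
The choice $\varphi=1$ gives $\xi_x$, with the conventions $\xi_0=\rho_\ell$ and $\xi_N=\rho_r$. Let $\rho_t(x)=\E\xi_x(t)$. Whatever the occupation variables are, a bond $\{x,y\}$ gives $a_x^\varphi$ the drift $D(a_y^\varphi-a_x^\varphi)$, multiplied by $N^2$ and by its conductance. Hence, for $s\le t$,
\begin{equation}\label{eq:heat}
\E[a_x^\varphi(t)\,|\,\omega(s)]=\sum_{y\in\bar\Lambda_N}p_{t-s}(x,y)\,a_y^\varphi(s).
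\end{equation}

\subsection{A weighted variance estimate}

The density factors in the next two lemmas are what makes the final estimate uniform over nearly empty configurations.

\begin{lemma}\label{lem:wvar}
For every $g:\Lambda_N\to\R$, we have $\Var\big(\sum_xg(x)a_x^\varphi(t)\big)\le3\sum_xg(x)^2\rho_t(x)$.
\end{lemma}

\begin{proof}
Extend $g$ by zero at $0$ and $N$, and let $g_s=P_{t-s}g$. By \eqref{eq:heat}, $\sum_xg_s(x)(a^\varphi_x(s)-\E a^\varphi_x(s))$ is a martingale started from $0$. On the bond $\{x,x+1\}$, a particle jump changes it by at most $|\nabla g_s(x)|$, and a transposition by at most $2|\nabla g_s(x)|/d$. The expected density of its quadratic variation is therefore at most
\[
3DN^2\sum_{x=0}^{N-1}c_x|\nabla g_s(x)|^2\big(\rho_s(x)+\rho_s(x+1)\big)=3\,\partial_s\sum_{x\in\Lambda_N}g_s(x)^2\rho_s(x).
\]
The identity is checked bond by bond, using $\partial_sg_s=-Ag_s$ and $\partial_s\rho_s=A\rho_s$. Integrating over $[0,t]$ gives the result.
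\end{proof}

\subsection{Approximate exchangeability of the marks}

Let $\lambda$ be a measure on marked configurations of a finite set of sites, invariant under reordering the cells of any site. For $x\ne y$, choose cells $i$ at $x$ and $j$ at $y$, and set
\[
\Delta_\lambda(x,y)=\sum_{\omega:\ \xi_x=\xi_y=1}\big|\lambda(\omega)-\lambda(\omega^{ij})\big| ,
\]
where $\omega^{ij}$ is $\omega$ with the marks of $i$ and $j$ transposed. This does not depend on the choice of $i$ and $j$, and it is a seminorm in $\lambda$. Set $\Delta_\lambda(x,x)=0$.

Let $\lambda_t$ be the law of $\omega(t)$, extended by two independent sites $0$ and $N$ that have the reservoir laws. Write $\Delta_t=\Delta_{\lambda_t}$.

\begin{lemma}\label{lem:exch}
For all $x,y\in\bar\Lambda_N$,
\[
\Delta_t(x,y)\le2\min\{\rho_t(x),\rho_t(y)\}\,\|p_t(x,\cdot)-p_t(y,\cdot)\|_1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one bond.} Let $\mathscr L_{u,v}$ now denote the generator of the marked moves on a bond $\{u,v\}$, and let $\lambda'=\lambda+h\lambda\mathscr L_{u,v}$. We claim that, for small $h>0$,
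\begin{equation}\label{eq:bond}
\Delta_{\lambda'}(x,y)-\Delta_\lambda(x,y)\le hD\times
\begin{cases}
0&\text{if }\{u,v\}\cap\{x,y\}=\emptyset,\\
\Delta_\lambda(v,y)-\Delta_\lambda(x,y)&\text{if }u=x,\ v\ne y,\\
-2\Delta_\lambda(x,y)&\text{if }\{u,v\}=\{x,y\}.
\end{cases}
\end{equation}
Put $g_{ij}(\omega)=\lambda(\omega)-\lambda(\omega^{ij})$, and define $g'_{ij}$ likewise from $\lambda'$. Each move $\mathsf T$ is an involution. Its rate $c_{\mathsf T}$ depends only on $\xi$ and is the same before and after the move. If $\mathsf T$ carries the cells $i,j$ to $\mathsf Ti,\mathsf Tj$, then $\mathsf T(\omega^{ij})=(\mathsf T\omega)^{\mathsf Ti,\mathsf Tj}$. Therefore
\[
g'_{ij}(\omega)=g_{ij}(\omega)+h\sum_{\mathsf T}c_{\mathsf T}(\xi)\big[g_{\mathsf Ti,\mathsf Tj}(\mathsf T\omega)-g_{ij}(\omega)\big].
\]
For small $h$, the total coefficient of $g_{ij}(\omega)$ is positive. Take absolute values and sum over the configurations with $\xi_x=\xi_y=1$. A move that fixes $i$ and $j$ contributes zero, by the change of variables $\omega\mapsto\mathsf T\omega$. This settles the first case.

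In the second case, $i$ is carried to $v$ at total rate $D$, whether $v$ is empty or occupied. The loss term is thus $D\Delta_\lambda(x,y)$. The configurations reached by a particle jump are those with $\xi_v=\xi_y=1$ and $\xi_x=0$. Those reached by a transposition have $\xi_v=\xi_y=\xi_x=1$. The gain terms therefore add up to $D\Delta_\lambda(v,y)$.

In the third case, there are $2(d-1)$ transpositions that bring $i$ and $j$ to the same site. For these, $g_{\mathsf Ti,\mathsf Tj}=0$. For the transposition of $i$ and $j$ themselves, $g_{\mathsf Ti,\mathsf Tj}(\mathsf T\omega)=-g_{ij}(\omega)$, and we group this term with $g_{ij}(\omega)$ before taking absolute values. The total loss rate is $(2(d-1)+2)D/d=2D$. This proves \eqref{eq:bond}.

\medskip

\emph{Step 2: the reservoirs.} To apply the left boundary generator, add another independent reservoir site $0'$, apply $\mathscr L_{0',1}$, and sum over the state of $0'$. This last operation can only decrease $\Delta(x,y)$. Before the move, we have $\Delta(0',y)=\Delta(0,y)$ for $y\ge1$, and $\Delta(0',0)=0$. Hence the left reservoir contributes at most $hD[\Delta(0,y)-\Delta(1,y)]$ to the pair $\{1,y\}$, including when $y=0$. It contributes at most zero to pairs not containing $1$. The right reservoir is treated in the same way.

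Since $\Delta$ is a seminorm, the contributions of the different bonds can be added. We obtain, for $x<y$ in $\bar\Lambda_N$ and almost every $t$,
\begin{equation}\label{eq:sub}
\partial_t\Delta_t(x,y)\le(A_x+A_y)\Delta_t(x,y),
\end{equation}
where $A_x$ and $A_y$ act on the first and second variable, and $\Delta_t$ vanishes on the diagonal.

\medskip

\emph{Step 3: reflection.} Define
\[
u_t(x,y)=2\sum_{x',y'}p_t(x,x')p_t(y,y')\operatorname{sgn}(y'-x')\rho_0(x')\rho_0(y').
\]
This function solves \eqref{eq:sub} with equality. It vanishes on the diagonal, by antisymmetry. Moreover $u_0(x,y)=2\rho_0(x)\rho_0(y)\ge\Delta_0(x,y)$ for $x<y$. A nearest-neighbour step from $\{x<y\}$ stays in $\{x\le y\}$, so the maximum principle gives $\Delta_t\le u_t$ on $\{x<y\}$. Finally,
\[
u_t(x,y)=u_t(x,y)-u_t(y,y)\le2\rho_t(y)\,\|p_t(x,\cdot)-p_t(y,\cdot)\|_1 .
\]
Subtracting $u_t(x,x)$ instead gives the same bound with $\rho_t(x)$.
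\end{proof}

\subsection{Products of centered marks}

\begin{lemma}\label{lem:prod}
Let $B\subset\Lambda_N$ be an interval and $0<t\le1$. Let $i_1,\dots,i_m$ be $m\ge2$ distinct cells, located at sites $x_1,\dots,x_m\in B$. Let $\varphi_1,\dots,\varphi_m:\mathcal M\to[-1,1]$ satisfy $\sum_{x\in B}\E a_x^{\varphi_k}(t)=0$ for each $k$. Then, for every function $F$ with $|F|\le1$,
\begin{equation}\label{eq:prod}
\bigg|\E\bigg[F(\xi(t))\prod_{k=1}^m\xi_{x_k}(t)\,\varphi_k(\omega_{i_k}(t))\bigg]\bigg|\le C_{|B|}\,L(t)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $L=L(t)$ and $\bar n=\sum_{x\in B}\rho_t(x)$. We may assume $L\ge2$ and $\bar n>0$. Let $h=L/N^2\le t/2$ and $s=t-h$. Then $L(h)=\sqrt L$ and $L(s)\ge L/\sqrt2$. Define the weights
\[
w_y=\sum_{x\in B}p_h(x,y)\quad(y\in\bar\Lambda_N),\qquad w_*=\max_{y\in\Lambda_N}w_y .
\]
By \eqref{eq:diag}, $w_*\le CL^{-1/2}$. Consider the weighted sums at time $s$,
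\[
n=\sum_{y\in\bar\Lambda_N}w_y\xi_y(s),\qquad S_k=\sum_{y\in\bar\Lambda_N}w_ya_y^{\varphi_k}(s).
\]
Note that $|S_k|\le n$. By \eqref{eq:heat} and Lemma \ref{lem:wvar},
\begin{equation}\label{eq:nS}
\E n=\bar n,\qquad\E S_k=0,\qquad\Var n\le3w_*\bar n,\qquad\E S_k^2\le3w_*\bar n .
\end{equation}

\emph{Step 1: a de Finetti bound at time $s$.} Add $2m$ \emph{virtual cells} at each of the sites $0$ and $N$. They are always present and carry independent marks, of laws $\pi_\ell$ and $\pi_r$ respectively. Consider the conditional law of all marks given $\xi(s)$. Let $\delta(y,z)$ be the $\ell^1$ distance between this law and its image under the transposition of a cell at $y$ with a cell at $z$. It vanishes for $y=z$, and
\begin{equation}\label{eq:delta}
\E\big[\xi_y(s)\xi_z(s)\delta(y,z)\big]=\Delta_s(y,z).
\end{equation}
On the event $\{n<\bar n/2\}$, set $U(y)=1$. On its complement, set
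\[
U(y)=\frac{\E[S_1^2+S_2^2\,|\,\xi(s)]}{n^2}+\frac1n\sum_zw_z\xi_z(s)\delta(y,z)+\frac{4mw_*}n .
\]
Let $j_1,\dots,j_m$ be distinct cells present at time $s$, located at $y_1,\dots,y_m$. Any of them that is virtual is taken among the first $m$ virtual cells of its site. We claim that
\begin{equation}\label{eq:dF}
\bigg|\E\bigg[\prod_k\varphi_k(\omega_{j_k}(s))\,\bigg|\,\xi(s)\bigg]\bigg|\le\sum_kU(y_k).
\end{equation}
Only the case $n\ge\bar n/2$ needs proof. Given $\xi(s)$, draw cells $J_1,\dots,J_m$ independently of each other and of the marks, as follows. Choose a site $z$ with probability $w_z\xi_z(s)/n$. If $z\in\Lambda_N$, let $J_k$ be a uniform cell of $z$. Otherwise let $J_k$ be the virtual cell number $m+k$ at $z$. Then
\[
\bigg|\E\bigg[\prod_k\varphi_k(\omega_{J_k}(s))\,\bigg|\,\xi(s)\bigg]\bigg|=\bigg|\E\bigg[\prod_k\frac{S_k}n\,\bigg|\,\xi(s)\bigg]\bigg|\le\frac{\E[S_1^2+S_2^2\,|\,\xi(s)]}{n^2}.
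\]
This is where the assumption $m\ge2$ is used.

The probability that the $2m$ cells $j_k,J_k$ are not all distinct is at most $2m^2w_*/n$. When they are distinct, the $m$ disjoint transpositions $(j_k\,J_k)$ carry one tuple to the other. By the triangle inequality, they change the conditional expectation by at most $\sum_k\delta(y_k,z_k)$, where $z_k$ is the site of $J_k$. Averaging over the $J_k$ proves \eqref{eq:dF}.

\medskip

\emph{Step 2: from time $s$ to time $t$.} Condition on $\xi(s)$ and on the sequence of moves in $(s,t]$, including the occupation of the fresh reservoir sites. This determines $\xi(t)$ and the ancestors of $i_1,\dots,i_m$. Given $\xi(s)$, the moves are independent of the marks at time $s$ and of the marks of the fresh cells. We identify the fresh ancestors with distinct virtual cells. Let $Y_k\in\bar\Lambda_N$ be the site of the ancestor of $i_k$. By \eqref{eq:dF}, the left side of \eqref{eq:prod} is at most
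\[
\sum_k\E\big[\xi_{x_k}(t)\,U(Y_k)\big].
\]
Now give each cell the site of its ancestor as a new mark. This defines another marked process on $[s,t]$, in which the cells of a site play symmetric roles. Applying \eqref{eq:heat} to it gives
\[
\E\big[\xi_{x_k}(t)\ind_{\{Y_k=y\}}\,\big|\,\xi(s)\big]=p_h(x_k,y)\,\xi_y(s).
\]
The left side of \eqref{eq:prod} is therefore at most $m\,\E\sum_yw_y\xi_y(s)U(y)$.

\medskip

\emph{Step 3: conclusion.} By the definition of $U$ and by \eqref{eq:delta},
\[
\E\sum_yw_y\xi_y(s)U(y)\le\frac{\bar n}2\,\p\Big(n<\frac{\bar n}2\Big)+\frac2{\bar n}\E[S_1^2+S_2^2]+4mw_*+\frac2{\bar n}\sum_{y,z}w_yw_z\Delta_s(y,z).
\]
By \eqref{eq:nS} and Chebyshev's inequality, the first three terms add up to at most $(18+4m)w_*$.

For the last term, let $\Theta(y)=\|p_s(y,\cdot)-p_s(x_1,\cdot)\|_1$. Lemma \ref{lem:exch} gives
\[
\Delta_s(y,z)\le2\rho_s(z)\Theta(y)+2\rho_s(y)\Theta(z).
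\]
Since $\sum_zw_z\rho_s(z)=\bar n$, the last term is at most $8\sum_yw_y\Theta(y)$. By \eqref{eq:tv} and \eqref{eq:disp},
\[
\sum_yw_y\Theta(y)\le\frac CL\sum_{x\in B}\sum_yp_h(x,y)\big(R(x,y)+|B|\big)\le\frac{C\sqrt L}{L}.
\]
As $m\le D|B|$, this proves \eqref{eq:prod}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LE}}

In the first three steps, the initial configuration is deterministic and $0<t\le1$. We write $L=L(t)$ and assume $L\ge1$, since the bounds are trivial otherwise. Let $\q_B$ be the average of $\m_t$ over $B$. By \eqref{eq:tv}, $|\m_t(x)-\q_B|\le C/L$ for $x\in B$.

\medskip

\emph{Step 1: the stirring process.} Let $\tilde\eta$ be the stirring process started from the same configuration. Let $\pi_B$ be the average over $x\in B$ of the law of $\tilde\eta_x(t)$. The indicator of a given configuration $(\sigma_x)_{x\in B}$ can be written as
\[
\prod_{x\in B}\big(\pi_B(\sigma_x)+\varphi_x(\tilde\eta_x)\big),\qquad\varphi_x=\ind_{\{\sigma_x\}}-\pi_B(\sigma_x).
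\]
Expand this product. Terms with at least two factors $\varphi_x$ have expectation $O(L^{-1/2})$, by Lemma \ref{lem:prod} with $d=1$. Terms with exactly one have expectation $O(1/L)$. Indeed, $y\mapsto\E\varphi_x(\tilde\eta_y(t))$ sums to zero over $B$, and its increments are $O(1/L)$ by \eqref{eq:heat} and \eqref{eq:tv}. Hence the law of $(\tilde\eta_x(t))_{x\in B}$ is within total variation distance $CL^{-1/2}$ of $\pi_B^{\otimes B}$.

\medskip

\emph{Step 2: functions affine in the energy.} Let $\mathcal V$ be the space spanned by the functions $F(\xi)$ and $F(\xi)\eta_x$. The generators of the EPE and of the stirring process agree on $\mathcal V$. Indeed, on a bond $\{x,y\}$ with at most one particle they perform the same move. If both sites are occupied, neither changes $\xi$, and both give $\eta_x$ the drift $D(\eta_y-\eta_x)$. The boundary generators are averages of bond generators, so they agree as well.

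The stirring generator clearly preserves $\mathcal V$. Therefore $\E f(\eta(t))=\E f(\tilde\eta(t))$ for all $f\in\mathcal V$. In particular, $\Q$ has mean $\q_B$ under $\pi_B$.

Let $f$ be of the form $F(\xi)$ or $F(\xi)\eta_x$ and depend only on the sites in $B$. Its integral under a homogeneous product law depends only on the mean of $\Q$ under that law, because $\eta_x$ vanishes on empty sites. Step 1 then gives
\begin{equation}\label{eq:V}
\big|\E f(\eta(t))-\nu_{\q_B}^{\otimes B}(f)\big|\le C\|f\|_\infty L^{-1/2}.
\end{equation}

\emph{Step 3: general functions.} Use the representation of the EPE by cells. Let $\varphi(\sigma)=\sigma-\mathfrak p(\q_B)$ for $\sigma\in\{0,1\}$, with the convention $\mathfrak p(0)=0$. Then $a_x^\varphi=\zeta_x/D-\mathfrak p(\q_B)\xi_x$, so $\sum_{x\in B}\E a_x^\varphi(t)=0$.

Every function of $(\eta_x)_{x\in B}$ bounded by $1$ is a sum of at most $C$ terms of the form
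\[
F(\xi)\prod_{i\in S}\xi_{x(i)}\,\varphi(\omega_i).
\]
Here $S$ is a set of cells in $B$, $x(i)$ is the site of $i$, and $F$ depends only on the sites in $B$ and satisfies $|F|\le C$.

If $|S|\ge2$, such a term has expectation $O(L^{-1/2})$, by Lemma \ref{lem:prod}. Its expectation is zero under $\nu_{\q_B}^{\otimes B}$, where the marks are independent Bernoulli variables of parameter $\mathfrak p(\q_B)$. If $S=\{i\}$, the symmetry between cells lets us replace $\xi_{x(i)}\varphi(\omega_i)$ by $a^\varphi_{x(i)}$ under both laws. Thus \eqref{eq:V} applies when $|S|\le1$. Since $\q\mapsto\nu_\q$ is Lipschitz, we have proved that
\begin{equation}\label{eq:det}
\bigg|\E f(\eta(t))-\int f\dd\bigotimes_{x\in B}\nu_{\m_t(x)}\bigg|\le CL(t)^{-1/2}
\end{equation}
for every deterministic initial configuration, every $t\in(0,1]$ and every $f$ as in the theorem.

\medskip

\emph{Step 4: general initial laws and times.} By Jensen's inequality for conditional expectations, it suffices to treat $h\le1$. Let $\m'(x)=\E_\mu[\Q_x(t)\,|\,\F_{t-h}]$. By the Markov property and \eqref{eq:det}, $\E_\mu[f(\eta(t))\,|\,\F_{t-h}]$ is within $CL(h)^{-1/2}$ of the integral of $f$ against $\bigotimes_{x\in B}\nu_{\m'(x)}$. Moreover,
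\[
\m'(x)-\m_t(x)=\sum_{y\in\Lambda_N}p_h(x,y)\big(\Q_y(t-h)-\m_{t-h}(y)\big).
\]
Proposition \ref{prop:var} and \eqref{eq:diag} give
\[
\E_\mu|\m'(x)-\m_t(x)|^2\le C(1+K(\mu))\sum_{y\in\Lambda_N}p_h(x,y)^2\le C\,\frac{1+K(\mu)}{L(h)} .
\]
The Lipschitz continuity of $\q\mapsto\nu_\q$ completes the proof. \qed

\end{document}
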